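\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{DC Transport in Quantum Wires with an Arbitrary Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero temperature conductance of a quantum wire with $N$ modes is studied for
any charge conserving interaction and any impurities, assuming only that the low
energy limit is conformally invariant. The charge transferred inelastically is
bounded by the scaling dimension of potential scattering. Therefore the universal
value $Ne^2/2\pi\hbar$ holds whenever there is no elastic reflection and weak
backscattering is not relevant. Moreover, every wire either scatters like a
noninteracting one and obeys the Landauer formula, or is unstable against a single
particle perturbation of dimension at most $1-1/N$. This bound is attained. The
contact of a lead with an infinitely long interacting wire is also considered.
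\end{abstract}

\maketitle

The two terminal DC conductance $G$ of a clean quantum wire equals $e^2/2\pi\hbar$
per mode, and a density--density interaction leaves this value intact. Oreg and
Finkel'stein traced this to a cancellation between the renormalizations of the
current and of the electric field \cite{OF,Kawabata}. The same value follows when
free leads are attached to a Luttinger liquid \cite{leads}, or when right and left
movers are conserved separately \cite{ACF}. Each of these derivations needs a
Hamiltonian of a special form. In this paper we allow any interaction and any
impurities that conserve charge, and ask what fixes the conductance at zero
temperature. We find that the charge transferred by inelastic processes is bounded
by the scaling dimension of ordinary potential scattering. This gives a criterion
for the universal value that makes no reference to the form of the interaction. We
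find further that a wire with $N$ modes either obeys the Landauer formula with a
unitary scattering matrix, or has a relevant single particle perturbation of
dimension at most $1-1/N$. In particular, every stable fixed point is a Fermi liquid.

Beyond the Luttinger model, the Landauer formula has been derived in perturbation
theory, or by assuming that the wire is a Fermi liquid \cite{FL}. This assumption can
fail. In the multichannel \cite{AL,ML} and topological \cite{TK} Kondo effects, an
electron at the Fermi level has a finite probability not to come out as an electron.
In clean wires, strong multiparticle backscattering gives a fractional conductance
\cite{OSS,SO}, which was proposed as an explanation of the plateaus measured in
Ref.~\cite{Kumar}. All these fixed points have relevant operators, found case by case
from their solutions. To our knowledge it has not been shown that this must be so.
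The closest result is that of Collier, Maz\'a\v{c} and Wang \cite{CMW}. Their
numerical bootstrap gave evidence that for several level one current algebras,
including $SU(2)$, $SU(3)$ and $Spin(8)$, only the trivial boundary conditions are
stable. Model independent bounds on charge and energy transmission are also known
\cite{MPR,FKOT}, but they do not address stability. The argument below is analytic
and applies to any number of modes. It uses an extremal function due to Graham and
Vaaler \cite{GV}; functions of this kind have been applied in the modular bootstrap
\cite{MP}.

Let us specify the system. A wire of finite length is attached to two leads,
${\cal L}$ and ${\cal R}$, each with $N$ modes of free electrons. Spin is counted as
a mode index, and $M=2N$ is the total number of channels. We set $e=\hbar=1$ and write
$G=g/2\pi$. Let $a_j(\tau)$ and $b_i(\tau)$ be the incoming and the outgoing fields at
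the contacts at time $\tau$. Each set by itself consists of free chiral fermions with
the correlation functions of a Fermi sea. Only the relation between the two sets
depends on the wire. At energies below all scales of the wire, this relation is a
boundary condition for the leads. Our one assumption, which is standard for quantum
impurities \cite{AL}, is that the boundary condition is unitary and conformally
invariant. It need not be Gaussian or accessible by perturbation theory. We use the
assumption in the following two ways.

(i) Put $\tau=\tan(\theta/2)$ with $|\theta|<\pi$. Shifts of $\theta$ are generated by
an operator $L_0\ge0$. Its eigenstates correspond one to one to the local operators at
the wire, and its eigenvalues are their scaling dimensions. The ground state $|0\rangle$
corresponds to the identity. The fields $a_j$ and $b_i$ are primary with dimension
$1/2$, and we normalize them by
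\begin{equation}
\{b_i(\theta),b_k^\dagger(\theta')\}=2\pi\delta_{ik}\,\delta(\theta-\theta'),
\qquad |\theta|,|\theta'|<\pi .
\label{car}
\end{equation}

(ii) The wire stores neither charge nor energy. The total outgoing current and energy
flux equal the incoming ones, and their averages over $\theta$ are the charge $Q$ and
$L_0$. The conserved total current obeys the current algebra of $M$ modes, which gives
the usual Sugawara bound
\begin{equation}
L_0\ge Q^2/2M .
\label{sug}
\end{equation}

Let $|a_j\rangle$ and $|b_i\rangle$ be the normalized states that correspond to
$a_j^\dagger$ and $b_i^\dagger$. They have $L_0=1/2$ and $Q=1$. The overlap
$s_{ij}=\langle b_i|a_j\rangle$ is the amplitude of elastic scattering at the Fermi
level \cite{AL,Mehta}. We denote its reflection and transmission blocks for
$j\in{\cal L}$ by $r$ and $t$. The matrix $s$ need not be unitary, and
\begin{equation}
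\eta=N-\tr r^\dagger r-\tr t^\dagger t\ge0
\end{equation}
is the probability of inelastic scattering summed over the modes of the left lead.

A weak potential that scatters channel $j$ into channel $i$ adds
$\lambda a_j^\dagger b_i+{\rm h.c.}$ to the Hamiltonian. It generates the neutral
bosonic operators of the product $b_i\times a_j^\dagger$, which correspond to the
components of $b_i(\theta)|a_j\rangle$. Let $\Delta_{ij}$ be the infimum of their
dimensions, the identity excluded, with $\Delta_{ij}=1$ if the infimum exceeds one. The
potential is relevant exactly when $\Delta_{ij}<1$. For $j\in{\cal L}$, let $\Delta_r$
and $\Delta_t$ be the smallest $\Delta_{ij}$ with $i\in{\cal L}$ and $i\in{\cal R}$,
respectively. Let $\Delta$ be the smallest of all $\Delta_{ij}$. We will first derive
\begin{equation}
N-\tr r^\dagger r-N(1-\Delta_r)\,\eta\;\le\; g\;\le\;\tr t^\dagger t+N(1-\Delta_t)\,\eta ,
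\label{main1}
\end{equation}
and then show that
\begin{equation}
\text{either $s$ is unitary, or}\quad \Delta\le 1-\frac2M .
\label{main2}
\end{equation}

We begin by expressing the conductance through the fate of one electron. Let
$J_j^{in}=\,:\!a_j^\dagger a_j\!:$ and $J_i^{out}=\,:\!b_i^\dagger b_i\!:$. Conformal
invariance fixes the correlator of two currents up to a constant,
\begin{equation}
\langle J_i^{out}(\tau)J_j^{in}(0)\rangle=\sigma_{ij}\,\langle J_j^{in}(\tau)J_j^{in}(0)\rangle .
\label{sigma}
\end{equation}
By the Kubo formula, a voltage $V$ applied to the incoming channel $j$ produces the
current $\sigma_{ij}V/2\pi$ in the outgoing channel $i$ \cite{OCA}. Charge conservation
gives $\sum_i\sigma_{ij}=1$, so that
\begin{equation}
g=\sum_{i\in{\cal R},\,j\in{\cal L}}\sigma_{ij}=N-\sum_{i,j\in{\cal L}}\sigma_{ij}.
\label{g}
\end{equation}
The Schwarz inequality for the incoming current of ${\cal L}$ and the outgoing current
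of ${\cal R}$ gives $g\le N$.

The three point function $\langle a_j a_j^\dagger J_i^{out}\rangle$ is also fixed up to
a constant, and is therefore proportional to $\langle a_j a_j^\dagger J_j^{in}\rangle$.
When the two fermions are brought together their product turns into $J_j^{in}$, so the
factor is again $\sigma_{ij}$. Sending the fermions instead to the infinite past and
future in imaginary $\theta$, we obtain
\begin{equation}
\sigma_{ij}=\langle a_j|J_i^{out}(\theta)|a_j\rangle .
\label{one}
\end{equation}
Thus $\sigma_{ij}$ is the mean charge that one electron sends into channel $i$. The same
reasoning was used for the energy in Ref.~\cite{MPR}.

Now we separate the elastic part of this charge. Let ${\cal F}$ be the Fock space created
from $|0\rangle$ by the outgoing fields. Both ${\cal F}$ and its orthogonal complement are
invariant under $L_0$, $b_i$ and $b_i^\dagger$. The states of ${\cal F}$ with $L_0=1/2$ and
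$Q=1$ are spanned by the $|b_i\rangle$. Hence
\begin{equation}
|a_j\rangle=\sum_i s_{ij}|b_i\rangle+\sqrt{p_j}\,|\chi_j\rangle,
\qquad p_j=1-\sum_i|s_{ij}|^2 ,
\label{split}
\end{equation}
where, for $p_j>0$, the normalized state $|\chi_j\rangle$ has $L_0=1/2$ and $Q=1$ and is
orthogonal to ${\cal F}$. Note that $\eta=\sum_{j\in{\cal L}}p_j$. Since $J_i^{out}$
preserves ${\cal F}$, there are no cross terms in Eq.~(\ref{one}), and
\begin{equation}
\sigma_{ij}=|s_{ij}|^2+p_j\,q_i,\qquad q_i=\langle\chi_j|J_i^{out}|\chi_j\rangle .
\label{sq}
\end{equation}

Let us fix $j$ with $p_j>0$ and study the outgoing channel $i$ in the state
$|\chi\rangle=|\chi_j\rangle$. The spectral densities for removing and for adding an
electron are the positive measures $\nu_-$ and $\nu_+$ defined by
\begin{equation}
\langle\chi|b_i^\dagger(\theta)b_i(0)|\chi\rangle=\int e^{i\epsilon\theta}d\nu_-(\epsilon),
\qquad
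\langle\chi|b_i(0)b_i^\dagger(\theta)|\chi\rangle=\int e^{i\epsilon\theta}d\nu_+(\epsilon).
\end{equation}
An intermediate state with $L_0=h$ contributes to $\nu_-$ at $\epsilon=1/2-h$ and to
$\nu_+$ at $\epsilon=h-1/2$. We need three properties of these measures.

The first concerns their supports. The vector $b_i|\chi\rangle$ is orthogonal to
${\cal F}$, and in particular to $|0\rangle$. By Eq.~(\ref{split}) it is proportional to
the part of $b_i|a_j\rangle$ orthogonal to ${\cal F}$, so all its components have
$h\ge\Delta_{ij}$. The vector $b_i^\dagger|\chi\rangle$ has $Q=2$, so by Eq.~(\ref{sug})
its components have $h\ge2/M$. Thus
\begin{equation}
\epsilon\le\tfrac12-\Delta_{ij}\ \ \text{on }\nu_- ,\qquad
\epsilon\ge\tfrac2M-\tfrac12\ \ \text{on }\nu_+ .
\label{supp}
\end{equation}

The second is the short time expansion. The product $b_i^\dagger(\theta)b_i(0)$ is the sum
of the free propagator $1/[2i\sin(\theta/2)]$ and of a normal ordered part, which is
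analytic at $\theta=0$. The expectation value of this part is
$q_i+i\theta E_i+O(\theta^2)$, where $E_i$ is the energy flux in channel $i$. Putting
$\theta=\mp i\delta$ with $\delta>0$, we have
\begin{equation}
\int e^{\pm\delta\epsilon}d\nu_\mp=\frac1{2\sinh(\delta/2)}\pm q_i+\delta E_i+O(\delta^2).
\label{ope}
\end{equation}
According to (ii),
\begin{equation}
\sum_iq_i=1,\qquad \sum_iE_i=\tfrac12 .
\label{cons}
\end{equation}

The third is the Pauli principle. For any real $y$ and integer $n$, put
$c_n=\int_{-\pi}^{\pi}e^{i(y-n)\theta}b_i(\theta)\,d\theta/2\pi$. By Eq.~(\ref{car}),
$\{c_n,c_m^\dagger\}=\delta_{nm}$. The expectation value of this identity in
$|\chi\rangle$ reads
\begin{equation}
\int f_n(x)f_m(x)\,d\nu=\delta_{nm},\qquad f_n(x)=\frac{\sin\pi(x-n)}{\pi(x-n)},
\label{pauli}
\end{equation}
where $\nu=\nu_-+\nu_+$ and $x=y-\epsilon$.

To combine these properties, we bound the exponential in Eq.~(\ref{ope}) by a bilinear
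combination of the $f_n$. The function that does this is \cite{GV}
\begin{equation}
F(x)=\sum_{n\ge0}e^{-\delta n}\left[f_n^2(x)-(-1)^n\,\delta\,n\,f_0(x)f_n(x)\right]
=\frac{\sin^2\pi x}{\pi^2}\,u(x),
\end{equation}
where
\begin{equation}
u(x)=\sum_{n\ge0}e^{-\delta n}\left[\frac1{(n-x)^2}+\frac{\delta}{n-x}+\frac\delta x\right].
\end{equation}
Since $\int|f_nf_m|\,d\nu\le1$, the series may be integrated term by term. With
$f_n(-x)=f_{-n}(x)$, Eq.~(\ref{pauli}) gives
\begin{equation}
\int F(\pm x)\,d\nu=\frac1{1-e^{-\delta}} .
\label{intF}
\end{equation}
For completeness we derive the inequalities that $F$ obeys. Let $w(z)=z/(1-e^{-z})$. For
$x>0$,
\begin{align}
u(-x)&=\int_0^\infty e^{-xz}\,[w(\delta+z)-w(\delta)]\,dz, \label{u1}\\
u(x)-\frac{\pi^2e^{-\delta x}}{\sin^2\pi x}&=\int_0^\infty e^{-xz}\,[w(\delta)-w(\delta-z)]\,dz. \label{u2}
\end{align}
Eq.~(\ref{u1}) follows on writing each fraction as a Laplace integral and summing over
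$n$. To obtain Eq.~(\ref{u2}), take first $-1<x<0$. There Eq.~(\ref{u1}) gives
$u(x)=w(\delta)/x+\int_0^\infty e^{xz}w(\delta+z)dz$, while
$\int_{-\infty}^\infty e^{xz}w(\delta+z)dz=\pi^2e^{-\delta x}/\sin^2\pi x$. The difference
of the two is $w(\delta)/x-\int_0^\infty e^{-xz}w(\delta-z)dz$, and its analytic
continuation to $x>0$ is Eq.~(\ref{u2}). The function $w$ is increasing, so both integrals
are positive, and
\begin{equation}
F(x)\ge0\ \ \text{for all }x,\qquad F(x)\ge e^{-\delta x}\ \ \text{for }x\ge0 .
\label{maj1}
\end{equation}
Next, add Eqs.~(\ref{u1}) and (\ref{u2}) and subtract $x^{-2}=\int_0^\infty ze^{-xz}dz$.
The factor that multiplies $e^{-xz}$ becomes $w(\delta+z)-w(\delta-z)-z$. It is
nonnegative, because $w(z)-z/2=(z/2)\coth(z/2)$ is even and increases with $|z|$. Therefore
\begin{equation}
F(x)+F(-x)-f_0^2(x)\ge e^{-\delta|x|}\quad\text{for all }x .
\label{maj2}
\end{equation}

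We can now bound the conductance. Choose $y=1/2-\Delta_{ij}$, so that $x\ge0$ on $\nu_-$.
Eqs.~(\ref{intF}) and (\ref{maj1}) give
\begin{equation}
e^{-\delta y}\int e^{\delta\epsilon}d\nu_-\le\frac1{1-e^{-\delta}} .
\end{equation}
As $\delta\to0$, the left side is $1/\delta+q_i-y+O(\delta)$ by Eq.~(\ref{ope}), and the
right side is $1/\delta+1/2+O(\delta)$. The poles cancel, and we are left with
\begin{equation}
q_i\le1-\Delta_{ij}.
\label{key}
\end{equation}
An inelastic event can thus send a positive mean charge into a channel only if potential
scattering into that channel is relevant. Substituting Eqs.~(\ref{sq}) and (\ref{key}) into
the two expressions (\ref{g}) yields the two sides of Eq.~(\ref{main1}).

Suppose that there is no elastic reflection, $r=0$, and that weak backscattering at the left
contact is not relevant, $\Delta_r=1$. Then Eq.~(\ref{main1}) gives $g\ge N$. Since also
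$g\le N$, we conclude, with the constants restored, that
\begin{equation}
G=Ne^2/2\pi\hbar .
\label{univ}
\end{equation}
The clean wire of Ref.~\cite{OF}, attached to free leads, is a special case, in which
backscattering is marginal at low energies. Eq.~(\ref{univ}) requires neither a Hamiltonian
quadratic in the densities nor the conservation of right movers. Conversely, since
$\eta\le N$, any plateau with $r=0$ and $g<N$ has
\begin{equation}
\Delta_r\le1-\frac{N-g}{N^2}.
\end{equation}
Whatever mechanism produces such a plateau, an impurity at the contact is a relevant
perturbation.

Let us turn to Eq.~(\ref{main2}), for which the energy and the spectrum of $\nu_+$ are needed
as well. Suppose that $p_j>0$ for some $j$, and that $\Delta>1-2/M$. Choose $y=1/2-\Delta$.
Then $y<2/M-1/2$, and by Eq.~(\ref{supp}) we have $x\ge0$ on $\nu_-$ and $x\le0$ on $\nu_+$
in every channel. Integrating Eq.~(\ref{maj2}) with $\nu$ gives
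\begin{equation}
e^{-\delta y}\int e^{\delta\epsilon}d\nu_-+e^{\delta y}\int e^{-\delta\epsilon}d\nu_+
\le\frac2{1-e^{-\delta}}-1=\coth\frac\delta2 .
\end{equation}
By Eq.~(\ref{ope}) the left side equals
$\cosh(\delta y)/\sinh(\delta/2)+2\delta(E_i-yq_i)+O(\delta^2)$. Comparing the terms of first
order in $\delta$, we find
\begin{equation}
E_i-yq_i\le\tfrac12\left(\tfrac14-y^2\right).
\end{equation}
The sum over the $M$ channels, with the use of Eq.~(\ref{cons}), is
\begin{equation}
\Delta\le\tfrac M2\,\Delta\,(1-\Delta).
\end{equation}
Since $\Delta>1-2/M\ge0$, we may divide by $\Delta$. This gives $\Delta\le1-2/M$, a
contradiction. Hence $\Delta>1-2/M$ forces all $p_j$ to vanish. Then
$|a_j\rangle=\sum_is_{ij}|b_i\rangle$, and $s$ is unitary because both sets of states are
orthonormal. This proves Eq.~(\ref{main2}).

In the first alternative of Eq.~(\ref{main2}), the correspondence between states and operators
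gives $a_j^\dagger=\sum_is_{ij}b_i^\dagger$. All transport properties of the fixed point are then
those of free electrons. In particular,
\begin{equation}
G=\frac{e^2}{2\pi\hbar}\,\tr t^\dagger t ,
\end{equation}
and the interaction enters only through the value of $s$. In the second alternative, a potential
of dimensionless amplitude $\lambda$ grows to order one at the energy
$\lambda^{1/(1-\Delta)}\ge\lambda^{N}$, in units of the cutoff. There is nothing in between: even
an arbitrarily small inelastic probability at the Fermi level implies $\Delta\le1-1/N$. The
division into two leads was not used here. Eq.~(\ref{main2}) therefore holds for any $M\ge2$, and
covers junctions and magnetic impurities as well.

The bounds cannot be improved in general. At a Gaussian fixed point $J^{out}=\sigma J^{in}$ with an
orthogonal matrix $\sigma$. If $\sigma_{ij}\ne1$, bosonization gives $s_{ij}=0$, and the leading
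operator in $b_i\times a_j^\dagger$ has dimension $1-\sigma_{ij}$ \cite{OCA}. Consider a wire with
$N\ge2$ whose total charge mode is pinned \cite{SO}. It has $\sigma_{ij}=1/N$ within a lead, $s=0$,
$g=0$ and $\Delta_r=1-1/N$, so the lower bound in Eq.~(\ref{main1}) is an equality. The topological
Kondo fixed point \cite{TK} has $\sigma_{ij}=2/M-\delta_{ij}$, and therefore $s=0$ and
$\Delta=1-2/M$ for every $M\ge3$. It saturates Eq.~(\ref{main2}). For $M=2N$ it has $g=N$ and also
saturates the upper bound in Eq.~(\ref{main1}).

So far the wire has had a finite length. Let us now replace the wire and the right lead by a
semi-infinite interacting conductor, described by any unitary conformal theory with a conserved
charge. Let $G'=k/2\pi$ be the response of the uniform conductor to the external field, the quantity
distinguished from $G$ in Ref.~\cite{OF}. For a single mode Luttinger liquid $k=K_\rho$. The indices
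$i$ and $j$ now run over the remaining lead, and $s=r$. Eq.~(\ref{key}) still holds, because its
derivation used only the free fields of this lead.

In the state $|\chi_j\rangle$ the charge $q=\sum_iq_i$ returns to the lead and $1-q$ enters the
conductor. In terms of the time $\tau$, the two outgoing currents have the profiles
$q/[\pi(1+\tau^2)]$ and $(1-q)/[\pi(1+\tau^2)]$, and the total outgoing energy is $1/2$. The energy
flux of the charge mode of the conductor is $(\pi/k):\!J^2\!:$, and that of the lead has $N$ in place
of $k$. The time integral of the energy flux of a chiral conformal theory is nonnegative
\cite{FH,MPR}. We apply this to the neutral modes and to the fluctuations $J-\langle J\rangle$ of the
two currents. The energy carried by the mean currents then cannot exceed the total, which gives
\begin{equation}
\frac{q^2}{N}+\frac{(1-q)^2}{k}\le1 .
\label{joule}
\end{equation}
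For $k<1$ this implies $q\ge1-\sqrt k>0$. Together with Eq.~(\ref{key}) it follows that
\begin{equation}
\text{either $r$ is unitary and $G=0$, or}\quad \Delta_r\le1-\frac{1-\sqrt k}{N}.
\label{long}
\end{equation}
Thus, when $G'<e^2/2\pi\hbar$, every stable contact is insulating, however many modes the lead has and
whatever the interaction at the contact. For $N=1$, Eq.~(\ref{joule}) gives the sharper bound
$\Delta_r\le2k/(1+k)$. This is the known exponent at a strongly coupled point contact \cite{CF}.

In summary, the zero temperature conductance of a wire with an arbitrary interaction lies between two
bounds, set by the elastic amplitudes and by the scaling dimensions of potential scattering. The
universal value follows from the absence of elastic reflection and of relevant backscattering. Every
fixed point that is not a Fermi liquid has a single particle perturbation of dimension at most $1-1/N$,
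and this bound is sharp for $N\ge2$. These are statements about fixed points, and we have not proved
that a given microscopic Hamiltonian flows to a conformal one. In a particular device a symmetry may
forbid the relevant operator. Its amplitude may also be exponentially small if it connects distant
leads, as in the topological Kondo effect.

We close with a comment on quantum Hall edges. It was stressed in Ref.~\cite{OF} that the filling factor
of a Laughlin state differs from $K_\rho$, since it survives in the conductance while $K_\rho$ cancels.
The stability of a contact does not see this difference. Eq.~(\ref{long}) involves only $k$, which for a
Laughlin edge equals the filling factor. Therefore no point contact between such an edge and a free lead
with finitely many modes can be both stable and conducting at zero temperature. This agrees with the
picture in which the quantized two terminal conductance of the edge comes from extended contacts with
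incoherent tunneling \cite{CF,KF}.

\end{document}
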